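\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{Problem}{Problem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\epi}{\twoheadrightarrow}

\begin{document}

\title{On Schur multipliers of prosolvable completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
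The prosolvable completion of a group is the inverse limit of its
quotients by the terms of the derived series. We show that the
prosolvable completion of a non-cyclic free group has uncountable
Schur multiplier. This answers a question of R.~Mikhailov (Kourovka
Notebook, Problem 17.89). More precisely, we construct continuum
many classes, represented by surfaces of genus three, which are
linearly independent over every field. The second homology of the
prosolvable completion has dimension continuum over every field for
all finitely presented groups of deficiency at least two, and over
the rationals for all finitely presented residually solvable groups
with positive first $L^2$-Betti number.
\end{abstract}
\maketitle

\noindent MSC2020: 20J06, 19C09, 20F14, 20E05

\section{Introduction}

Let $G$ be a group with derived series $G^{(0)}=G$,
$G^{(n+1)}=[G^{(n)},G^{(n)}]$. The \emph{prosolvable completion} of
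$G$ is the group
$$\tilde G:=\varprojlim_n G/G^{(n)}.$$
In \cite{AHK} it is called the true prosoluble completion, to
distinguish it from the limit of the finite solvable quotients. We
write $\hat G=\varprojlim G/\gamma_n(G)$ for the pronilpotent
completion and $\hat G_p$ for the pro-$p$ completion. There are
natural maps
$$G\to\tilde G\to\hat G\to\hat G_p.$$
Homology always means the homology of the underlying discrete group,
and $H_2(G)=H_2(G,\Z)$ is the Schur multiplier.

Let $F$ be a non-cyclic free group. Although $H_2(F)=0$,
A.~K.~Bousfield proved in \cite{Bousfield} that $H_2(\hat F)$ is
uncountable. His questions about field coefficients were answered by
S.~O.~Ivanov and R.~Mikhailov: the group $H_2(\hat F_p,\Fp)$ is
uncountable \cite{IMp}, and so is the second rational homology of the
$\mathbb Q$-completion of $F$ \cite{IMQ}. It is shown in \cite{BIM}
that $H_2(\hat F)$ is not cotorsion, and in the recent preprint
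\cite{IIKM} that $H_2(B)$ is free abelian for every subgroup
$B\leq\hat F$. None of these results gives a non-zero element of
$H_2(\tilde F)$. Mikhailov posed the following question in 2010
\cite[Problem 17.89]{Kourovka}.

\begin{Problem}
Is $H_2(\tilde F)$ uncountable for a non-cyclic free group $F$?
\end{Problem}

We show that the answer is positive.

\begin{TheoremA}
Let $F$ be a non-cyclic free group. There is a family of
$2^{\aleph_0}$ classes in $H_2(\tilde F)$, each represented by a
closed oriented surface of genus $3$, such that
\begin{enumerate}
\item the family is linearly independent in $H_2(\tilde F,K)$ for
every field $K$;
\item its image is linearly independent in $H_2(\hat F_p,\Fp)$ for
every prime $p$.
\end{enumerate}
In particular, the Schur multiplier of $\tilde F$ is uncountable.
\end{TheoremA}

Since $\tilde F\to\hat F_p$ factors through $\hat F$, part (2)
contains the theorems of \cite{Bousfield} and \cite{IMp} quoted
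above. Our proof does not use them. It also applies to groups which
are not assumed to have non-cyclic free quotients.

\begin{TheoremB}
Let $G$ have a finite presentation with $d$ generators and at most
$d-2$ relators. Then $\dim_K H_2(\tilde G,K)=2^{\aleph_0}$ for every
field $K$.
\end{TheoremB}

\begin{TheoremC}
Let $G$ be a finitely presented residually solvable group with
positive first $L^2$-Betti number. Then
$\dim_{\mathbb Q}H_2(\tilde G,\mathbb Q)=2^{\aleph_0}$.
\end{TheoremC}

For example, Theorem B covers all one-relator groups on at least
three (and finitely many) generators, and Theorem C covers
$PSL_2(\Z)$. The group $\Z$ shows that $d-2$ cannot be replaced by
$d-1$. The perfect group $A_5*A_5$ shows that residual solvability
cannot be omitted.

The proofs in \cite{Bousfield,IMp,IMQ} compare a completion of $F$
with the completion of one solvable group, such as the Klein bottle
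group or a group of lamplighter type. This cannot work for
$\tilde F$. A continuous homomorphism from $\tilde F$ to a solvable
Hausdorff group factors through some $F/F^{(n)}$, and for countable
$F$ the homology of this quotient is countable. We therefore use
infinitely many solvable groups, and each of them excludes only one
possible reason for a relation between homology classes.

Here is an outline. Let $\pi$ be a surface group. Our classes come
from homomorphisms $\pi\to\tilde F$ which are limits of homomorphisms
$\pi\to F$. The latter are null-homologous, but we arrange that they
are not null-homologous in a uniform way. A linear relation between
surface classes in any group already holds in some finitely presented
group mapping to it, so there are only countably many \emph{patterns}
of relations. To destroy one pattern we take an element $w$ deep in
the derived series and perturb a homomorphism $\pi\to F$ within the
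normal closure of $w$. In a suitable solvable group $V\rtimes Q$,
where $w$ becomes a vector $v\in V$, the perturbation adds a torus
spanned by $v$ and $hv$. Here $h$ can be any symmetric Laurent
polynomial in an element of $Q$. For a suitable sequence of
polynomials these tori define a non-zero class in the homology of an
ultrapower of $V\rtimes Q$, so they cannot all fit the same pattern.
The perturbed homomorphism stays in the same orbit of
$\operatorname{Aut}(\pi)$, and this allows us to repeat the step.

Several ingredients have earlier sources. Coinvariants of tensor and
exterior squares are used to study $H_2$ of completed metabelian
groups in \cite{IMmet,IMlen,IMp}, following \cite{Bousfield}; we
apply this technique to ultrapowers. Homomorphisms of surface groups
to topological groups are perturbed by mapping classes in \cite{BGSS}.
The tree construction of an independent family is that of Mycielski
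\cite{Mycielski}, and a Baire category argument of a different kind
occurs in \cite{IMp}.

Section \ref{s:surfaces} constructs the perturbations. In Section
\ref{s:tori} we give two conditions under which a torus in an
ultrapower is homologically non-trivial. Section \ref{s:main} contains
a general criterion for the existence of continuum many independent
classes (Theorem \ref{t:main}), from which Theorems A, B and C are
deduced in Section \ref{s:applications}. In the last section we
combine Theorem A with \cite{IIKM} and determine $H_n(\tilde F)$ for
countable $F$ and all $n\geq2$.

\section{Homomorphisms of surface groups}\label{s:surfaces}

We use the convention $[x,y]=xyx^{-1}y^{-1}$. Modules are left
modules, and the product in $V\rtimes Q$ is
$(m,g)(m',g')=(m+gm',gg')$. In this section $F$ is the free group on
$x_1,\dots,x_d$, where $d\geq1$, and
$$\pi=\langle a_1,b_1,\dots,a_{d+1},b_{d+1}\mid
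[a_1,b_1]\cdots[a_{d+1},b_{d+1}]=1\rangle$$
is the surface group of genus $d+1$.

\subsection{Surface classes}
For a group $H$, we identify $X(H):=\Hom(\pi,H)$ with the set of
tuples of elements of $H$ satisfying the surface relation. The
relator defines a generator of $H_2(\pi)\cong\Z$. For $\phi\in X(H)$
we denote its image in $H_2(H)$, and also in $H_2(H,k)$ for a field
$k$, by $[\phi]$. If $\phi$ factors through a free group, then
$[\phi]=0$.

In the same way, commuting elements $u,v\in H$ define the class of a
torus $\{u,v\}\in H_2(H)$. Up to sign, it is represented by the cycle
$[u|v]-[v|u]$ of the bar complex \cite[Ch.~V, \S\S5--6]{Brown}. In
Hopf's formula, $[\phi]$ is represented by the product of the
commutators of arbitrary lifts of the entries of $\phi$. Hence
\begin{equation}\label{e:torus}
[(z_1,1,\dots,z_d,1,u,v)]=\{u,v\}
\qquad\text{for all } z_1,\dots,z_d\in H.
\end{equation}

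\subsection{Moves}
A \emph{move} is a family of bijections $\Theta:X(H)\to X(H)$ which
is natural in $H$. Moves form a group $\mathcal M$. By the Yoneda
lemma, a move is precomposition with an automorphism of $\pi$.
Therefore
\begin{equation}\label{e:sign}
[\Theta(\phi)]=\pm[\phi].
\end{equation}
By naturality, if two elements of $X(H)$ are congruent modulo a
normal subgroup of $H$, then so are their images under a move.

We need some classical mapping classes, which we write down
explicitly. Entries which are not shown stay fixed. The move $T_i$
acts on the $i$th and $(i+1)$st pairs by
$$T_i(x,y,a,b)=(cac^{-1},\,cbc^{-1},\,x,\,y),\qquad c=[x,y].$$
The following three moves act on the last pair:
\begin{gather*}
U(a,b)=(aba^{-1},a^{-1}),\qquad C_0(a,b)=(ab,b),\\
C(a,b)=(cac^{-1},cbc^{-1}),\qquad c=[a,b].
\end{gather*}
These maps are invertible and preserve the product of the
commutators. The handle slide $S$ acts on the last two pairs by
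$$S(x,y,a,b)=(exe^{-1},\ eq^{-1}ye^{-1},\ xa,\ b),
\qquad q=aba^{-1},\quad e=xqx^{-1}.$$
Here $[x,q^{-1}y]=e^{-1}[x,y]q$ and $[xa,b]=eb^{-1}$, so that
$$e[x,q^{-1}y]e^{-1}\cdot[xa,b]=[x,y]\,qb^{-1}=[x,y][a,b].$$
The map $S$ is invertible: the preimage of $(x',y',a',b)$ is found by
setting $e=a'b(a')^{-1}$, $x=e^{-1}x'e$, $a=x^{-1}a'$ and
$y=aba^{-1}e^{-1}y'e$. Finally, put
$$C_j=S^{-j}\circ C\circ S^{j},\qquad j\geq1.$$

A Laurent polynomial $h\in\Z[t,t^{-1}]$ is \emph{symmetric} if
$h(t)=h(t^{-1})$. The polynomials
$$f_0=1,\qquad f_j=2-t^j-t^{-j}\quad(j\geq1)$$
form a basis of the additive group of symmetric polynomials.

\begin{Lemma}\label{l:twist}
Let $j\geq0$.
\begin{enumerate}
\item The move $C_j$ fixes every tuple whose last entry is $1$.
\item Let $Q$ be a group, $V$ a $\Z[Q]$-module and
$\phi=(\dots,x,y,a,b)\in X(V\rtimes Q)$, where $a,b\in V$. Let
$\tau$ be the image of $x$ in $Q$. Then
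$$C_j(\phi)=(\dots,x,\,y,\,a+f_j(\tau)b,\,b).$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Both statements are clear for $j=0$, so let $j\geq1$. The move $S$
preserves the last entry, and $C$ fixes the tuples with last entry
$1$. This proves (1).

Let $Y\subseteq X(V\rtimes Q)$ consist of all tuples with last entry
in $V$. The move $S$ restricts to a bijection of $Y$. For $m\in V$
let $R_m:Y\to Y$ multiply the last but one entry by $m$ on the right.
Since $m$ commutes with the last entry, $R_m$ is well defined, and it
does not change the elements $q$ and $e$ in the definition of $S$.
Thus $SR_m=R_mS$ on $Y$.

For a tuple in $Y$ the element $e$ lies in $V$, so $S$ does not
change the image of the entry $x$ in $Q$. Hence the last pair of
$S^j(\phi)$ is $(a',b)$, where $a'$ projects to $\tau^j$. The element
$c=[a',b]=(\tau^j-1)b$ lies in $V$. It follows that $cbc^{-1}=b$ and
$ca'c^{-1}=a'm$, where
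$$m=(a')^{-1}ca'c^{-1}=(\tau^{-j}-1)(\tau^j-1)b=f_j(\tau)b.$$
Therefore $CS^j(\phi)=R_mS^j(\phi)=S^jR_m(\phi)$, that is,
$C_j(\phi)=R_m(\phi)$.
\end{proof}

Set
$$\phi^\circ=(x_1,1,\dots,x_d,1,1,1)\in X(F),\qquad
\mathcal O=\mathcal M\cdot\phi^\circ\subseteq X(F).$$

\begin{Proposition}\label{p:perturb}
Let $\rho:F\to V\rtimes Q$ be a homomorphism and $\tau$ the image of
$x_d$ in $Q$. Let $w\in F$ be such that $v:=\rho(w)\in V$. For every
symmetric $h$ there is $\phi_{w,h}\in\mathcal O$ which is congruent to
$\phi^\circ$ modulo the normal closure of $w$ and satisfies
$$\rho\circ\phi_{w,h}=
(\rho(x_1),1,\dots,\rho(x_d),1,\ h(\tau)v,\ v).$$
\end{Proposition}

\begin{proof}
Consider tuples of the form $(z_1,1,\dots,z_d,1,z,1)$. On them, the
moves $T_1,\dots,T_{d-1}$ act as the adjacent transpositions of
$z_1,\dots,z_d$, and $S^{\pm1}$ replaces $z$ by $z_d^{\pm1}z$. So we
can multiply $z$ on the left by any $z_i^{\pm1}$ and restore the
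other entries. Hence $(x_1,1,\dots,x_d,1,w^{-1},1)\in\mathcal O$.
Applying $U$, we get
$$\phi_w:=(x_1,1,\dots,x_d,1,1,w)\in\mathcal O.$$
Write $h=\sum_{j=0}^r n_jf_j$ and put
$\phi_{w,h}=C_0^{n_0}\cdots C_r^{n_r}(\phi_w)$. Modulo the normal
closure of $w$, the tuple $\phi_w$ equals $\phi^\circ$, which is fixed
by all $C_j$ by Lemma \ref{l:twist}(1). By Lemma \ref{l:twist}(2),
the move $C_j$ acts on the set of tuples
$(\rho(x_1),1,\dots,\rho(x_d),1,m,v)$, $m\in V$, as the translation
of $m$ by $f_j(\tau)v$. This gives the formula for
$\rho\circ\phi_{w,h}$.
\end{proof}

\section{Tori in ultrapowers}\label{s:tori}

Fix a non-principal ultrafilter $\mathcal U$ on the set of positive
integers. The words ``almost all'' refer to $\mathcal U$. The
ultrapower $H^*$ of a group $H$ consists of the sequences $(h_s)$ in
$H$, two sequences being identified if they agree for almost all $s$.
We embed $H$ in $H^*$ by constant sequences. If $V$ is a
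$\Z[Q]$-module, then $V^*$ is a $\Z[Q^*]$-module and
$(V\rtimes Q)^*=V^*\rtimes Q^*$. If $Q$ is solvable, then $Q^*$ is
solvable, and hence amenable.

\begin{Definition}\label{d:essential}
Let $k$ be a prime field, $V$ a $\Z[Q]$-module, $v\in V$ and
$\tau\in Q$. The pair $(v,\tau)$ is \emph{$k$-essential} if there are
symmetric polynomials $h_1,h_2,\dots$ such that, for
$u=(h_s(\tau)v)_s\in V^*$, the class $\{u,v\}$ is non-zero in
$H_2(V^*\rtimes Q^*,k)$.
\end{Definition}

\subsection{Coinvariants of tensor squares}
Let $W$ be a vector space over a field $K$. The rank $\rk\omega$ of a
tensor $\omega\in W\otimes_KW$ is the least number of decomposable
tensors with sum $\omega$. For any finite families of linear
functionals $\alpha_i,\beta_j$ on $W$, the matrix with entries
$(\alpha_i\otimes\beta_j)(\omega)$ has rank at most $\rk\omega$.

\begin{Lemma}\label{l:folner}
Let $P$ be an amenable group, $W$ a $K[P]$-module and $u,v\in W$. For
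a finite set $\Omega\subseteq P$ put
$$\omega_\Omega=\sum_{g\in\Omega}(gu\otimes gv-gv\otimes gu)
\in W\otimes_KW.$$
Suppose that there is $\varepsilon>0$ with
$\rk\omega_\Omega\geq\varepsilon|\Omega|$ for all $\Omega$. Then
$\{u,v\}\neq0$ in $H_2(W\rtimes P,K)$.
\end{Lemma}

\begin{proof}
Let $A=(W\otimes_KW)_P$ be the space of coinvariants of the diagonal
action, regarded as a trivial module. The function
$$\kappa((m,g),(m',g'))=m\otimes gm'\in A$$
is a $2$-cocycle on $W\rtimes P$. Indeed, the cocycle identity reads
$$m\otimes gm'+(m+gm')\otimes gg'm''
=m'\otimes g'm''+m\otimes(gm'+gg'm''),$$
and it holds because $gm'\otimes gg'm''=m'\otimes g'm''$ in $A$. The
resulting map $H_2(W\rtimes P,K)\to A$ sends $\{u,v\}$ to the class of
$\pm(u\otimes v-v\otimes u)$. If this class is zero, then
$$u\otimes v-v\otimes u=\sum_{i=1}^r(g_i-1)(m_i\otimes m_i')$$
for some $g_i\in P$ and $m_i,m_i'\in W$. Apply $\sum_{g\in\Omega}g$
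to both sides. In the $i$th summand the terms indexed by
$\Omega g_i\cap\Omega$ cancel, and we obtain
$$\rk\omega_\Omega\leq\sum_{i=1}^r|\Omega g_i\mathbin{\triangle}\Omega|.$$
By F{\o}lner's criterion, the right hand side is less than
$\varepsilon|\Omega|$ for a suitable $\Omega$. This is a
contradiction.
\end{proof}

\subsection{Coefficients in $\Fp$}

\begin{Lemma}\label{l:sparse}
For every prime $p$ and every $s\geq1$ there is a symmetric
polynomial $h_s$ with the following property. If
$\mu\in\Fp[t,t^{-1}]$ and both $\mu$ and $\mu h_s$ have at most $s$
non-zero terms, then $\mu=0$.
\end{Lemma}

\begin{proof}
For $J\subseteq\{1,\dots,N\}$ let $h_J=\sum_{j\in J}(t^j+t^{-j})$.
Call $J$ bad if there is $\mu\ne0$ such that $\mu$ and $\mu h_J$ have
at most $s$ terms. We estimate the number of bad sets.

Multiplying $\mu$ by a power of $t$, we may assume that its exponents
are $0=e_1<\dots<e_r$. Let $i$ be the first index with
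$e_{i+1}-e_i>2N$, or $i=r$ if there is no such index. Let $\mu_1$ be
the sum of the first $i$ terms of $\mu$. The exponents of $\mu_1h_J$
are at most $e_i+N$, while those of $(\mu-\mu_1)h_J$ are greater than
$e_i+N$. Hence $\mu_1h_J$ has at most $s$ terms. As
$e_i\leq2N(s-1)$, all exponents of $\mu_1$ and $\mu_1h_J$ lie in the
interval $[-N,(2s-1)N]$. So there are at most $(p(2sN+1))^{2s}$
possible pairs $(\mu_1,\mu_1h_J)$. Such a pair determines $J$, since
$\mu_1\neq0$ and $\Fp[t,t^{-1}]$ is a domain. For large $N$ the bound
is less than $2^N$, and some $J$ is not bad.
\end{proof}

\begin{Proposition}\label{p:modp}
Let $Q$ be a solvable group, $\tau\in Q$ an element of infinite order
and $V$ an $\Fp[Q]$-module. If $v\in V$ has zero annihilator in
$\Fp[Q]$, then $(v,\tau)$ is $\Fp$-essential.
\end{Proposition}

\begin{proof}
Take $h_s$ from Lemma \ref{l:sparse} and put $u=(h_s(\tau)v)_s$. Let
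$\Omega\subseteq Q^*$ be finite, and represent each $g\in\Omega$ by a
sequence $(g_s)$. We claim that the vectors $gv,gu$, $g\in\Omega$, are
linearly independent. Suppose that
$\sum_g(\lambda_g\,gv+\mu_g\,gu)=0$ with $\lambda_g,\mu_g\in\Fp$.
For almost all $s$ we have $s\geq|\Omega|$, the elements $g_s$ are
distinct, and the relation holds in the $s$th coordinate. Fix such an
$s$. Since $v$ has zero annihilator,
$$\sum_g\lambda_gg_s+\Bigl(\sum_g\mu_gg_s\Bigr)h_s(\tau)=0
\quad\text{in }\Fp[Q].$$
The ring $\Fp[Q]$ is a free right module over
$\Fp[\langle\tau\rangle]\cong\Fp[t,t^{-1}]$ with a basis of left coset
representatives. In each coordinate we get an equation
$\lambda+\mu h_s=0$, where $\lambda$ and $\mu$ have at most $s$ terms.
Thus $\mu=0$ and $\lambda=0$. So all $\lambda_g,\mu_g$ vanish, as
claimed. It follows that $\rk\omega_\Omega=2|\Omega|$, and Lemma
\ref{l:folner} applies to $P=Q^*$ and $W=V^*$.
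\end{proof}

\subsection{Rational coefficients}
We write $\ell^2_{\mathbb R}(Q)$ for the space of real square summable
functions on $Q$, with the action $(gv)(q)=v(g^{-1}q)$. The next
statement is needed only for Theorem C.

\begin{Proposition}\label{p:l2}
Let $Q$ be a solvable group and $V=\ell^2_{\mathbb R}(Q)$. Then
$(v,\tau)$ is $\mathbb Q$-essential for every non-zero $v\in V$ and
every $\tau\in Q$.
\end{Proposition}

\begin{proof}
We take the constant polynomials $h_s=s$, so that $u=(sv)_s$. Choose
$q\in Q$ with $v(q)\neq0$. For a finite non-empty
$\Omega\subseteq Q^*$ define a real $\Omega\times\Omega$ matrix $B$ by
$$B_{g,g'}=\lim_{\mathcal U}v(g_s^{-1}g'_sq).$$
Its trace is $|\Omega|\,v(q)$. Distinct elements of $\Omega$ have
distinct $s$th coordinates for almost all $s$, so the sum of squares
in each row is at most $\|v\|^2$. Let $\Pi$ be the orthogonal
projection onto the image of $B$. The Cauchy--Schwarz inequality
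gives
$$(\operatorname{tr}B)^2=(\operatorname{tr}\Pi B)^2
\leq\rk B\cdot\sum_{g,g'}B_{g,g'}^2 .$$
Hence $\rk B\geq\varepsilon|\Omega|$, where
$\varepsilon=v(q)^2/\|v\|^2$.

For $g'\in\Omega$ consider the formulas
$$\alpha_{g'}(m)=\lim_{\mathcal U}\frac{m_s(g'_sq)}{s},\qquad
\beta_{g'}(m)=\lim_{\mathcal U}m_s(g'_sq).$$
They define $\mathbb R$-linear functionals on the subspaces of $V^*$
represented by sequences with $\|m_s\|=O(s)$ and $\|m_s\|=O(1)$,
respectively. Extend them linearly to $V^*$ in any way. For
$g\in\Omega$ we have
$$\alpha_{g'}(gu)=\beta_{g'}(gv)=B_{g,g'},\qquad\alpha_{g'}(gv)=0.$$
So the numbers $(\alpha_{g'}\otimes\beta_{g''})(\omega_\Omega)$ are the
entries of $B^{\mathsf T}B$, and
$$\rk\omega_\Omega\geq\rk B^{\mathsf T}B=\rk B\geq\varepsilon|\Omega|.$$
By Lemma \ref{l:folner}, the integral class $\{u,v\}$ is non-zero in
real homology. It is then non-zero in rational homology as well.
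\end{proof}

\section{Main construction}\label{s:main}

We keep the notation $F$, $\pi$, $\mathcal O$ of Section
\ref{s:surfaces}.

\subsection{Patterns of relations}
Fix a countable list of groups containing a copy of every finitely
presented group.

\begin{Definition}
Let $k$ be a prime field. A \emph{pattern} $\mathcal R$ of length
$l\geq1$ over $k$ consists of a group $\Delta$ from the list,
homomorphisms $\iota_1,\dots,\iota_l:\pi\to\Delta$ and non-zero
elements $c_1,\dots,c_l\in k$ such that $\Delta$ is finitely presented
and
$$c_1[\iota_1]+\dots+c_l[\iota_l]=0\quad\text{in }H_2(\Delta,k).$$
A sequence $\phi_1,\dots,\phi_l\in X(H)$ \emph{fits} $\mathcal R$ if
there is a homomorphism $\psi:\Delta\to H$ with $\psi\iota_i=\phi_i$
for all $i$.
\end{Definition}

There are only countably many patterns. If a sequence fits
$\mathcal R$, then so does its image under any homomorphism $H\to H'$.

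\begin{Lemma}\label{l:pattern}
Let $\phi_1,\dots,\phi_l\in X(H)$.
\begin{enumerate}
\item If $\sum c_i[\phi_i]=0$ in $H_2(H,k)$ with all $c_i\neq0$, then
the sequence fits some pattern over $k$.
\item If $H$ is profinite and the sequence does not fit
$\mathcal R$, then there is an open normal subgroup $H_0$ such that
its image in $H/H_0$ does not fit $\mathcal R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Write $H$ as a filtered colimit of finitely presented groups.
Since $\pi$ is finitely presented, all $\phi_i$ lift to one term of
the system. Homology commutes with filtered colimits, so the relation
holds in some later term.

(2) Otherwise, the homomorphisms $\Delta\to H/H_0$ which witness the
fit form an inverse system of non-empty finite sets. An element of
its limit shows that the sequence fits $\mathcal R$ in $H$.
\end{proof}

\subsection{Independent families}
By a \emph{solvable filtration} of $F$ we mean a descending sequence
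$\mathcal N=(N_n)_{n\geq0}$ of normal subgroups with
$F^{(n)}\subseteq N_n$. We put $F_{\mathcal N}=\varprojlim F/N_n$.
There is a canonical map $\tilde F\to F_{\mathcal N}$.

\begin{Definition}
A \emph{$k$-test of depth $n$} for $\mathcal N$ consists of a
homomorphism $\rho:F\to E=V\rtimes Q$ and an element $w\in F^{(n)}$
with the following properties.
\begin{enumerate}
\item[(T1)] The group $E$ is discrete or profinite, and each open
normal subgroup of $E$ contains $\rho(N_{n'})$ for some $n'$.
\item[(T2)] The element $v=\rho(w)$ lies in $V$, and $(v,\tau)$ is
$k$-essential, where $\tau$ is the image of $x_d$ in $Q$.
\end{enumerate}
\end{Definition}

The topology of $E$ plays no role in (T2).

\begin{Proposition}\label{p:avoid}
Suppose that $\mathcal N$ has a $k$-test of depth $n$. Let
$\mathcal R$ be a pattern of length $l$ over $k$ and let
$\phi_1,\dots,\phi_l\in\mathcal O$. Then there are
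$\phi_1'\in\mathcal O$ and $n'>n$ such that $\phi'_1\equiv\phi_1$
modulo $F^{(n)}$ and the image of the sequence
$\phi'_1,\phi_2,\dots,\phi_l$ in $F/N_{n'}$ does not fit $\mathcal R$.
\end{Proposition}

\begin{proof}
Let $(\rho,w)$ be the test, and take $h_s$ and $u$ as in Definition
\ref{d:essential}. Write $\phi_1=\Theta(\phi^\circ)$ for a move
$\Theta$. In the notation of Proposition \ref{p:perturb}, put
$$\chi_s=\Theta(\phi_{w,h_s})\in\mathcal O.$$
Since $w\in F^{(n)}$, each $\chi_s$ is congruent to $\phi_1$ modulo
$F^{(n)}$.

Suppose that for every $s$ the sequence
$\rho\chi_s,\rho\phi_2,\dots,\rho\phi_l$ fits $\mathcal R$, by means
of a homomorphism $\psi_s:\Delta\to E$. Together these define
$\psi:\Delta\to E^*$, and
$$c_1[\psi\iota_1]+\dots+c_l[\psi\iota_l]=0
\quad\text{in }H_2(E^*,k).$$
For $i\geq2$ the map $\psi\iota_i$ is the composite of $\phi_i$ with
$F\to E\to E^*$, so its class is zero. As $c_1\neq0$, we get
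$[\psi\iota_1]=0$ in $H_2(E^*,k)$. On the other hand, Proposition
\ref{p:perturb} and the naturality of $\Theta$ give
$$\psi\iota_1=\Theta(\rho(x_1),1,\dots,\rho(x_d),1,u,v).$$
By \eqref{e:torus} and \eqref{e:sign} we have
$[\psi\iota_1]=\pm\{u,v\}$. This class is non-zero in $H_2(E^*,k)$ by
the choice of $u$, a contradiction.

So for some $s$ the sequence $\rho\chi_s,\rho\phi_2,\dots,\rho\phi_l$
does not fit $\mathcal R$. Put $\phi_1'=\chi_s$. There is an open
normal subgroup $E_0$ of $E$ such that the image of this sequence in
$E/E_0$ does not fit $\mathcal R$: take $E_0=1$ if $E$ is discrete,
and use Lemma \ref{l:pattern}(2) if $E$ is profinite. By (T1), the map
$F\to E/E_0$ factors through $F/N_{n'}$ for all large $n'$. Any such
$n'>n$ has the required property.
\end{proof}

\begin{Theorem}\label{t:main}
Let $\mathcal K$ be a non-empty set of prime fields. For each
$k\in\mathcal K$ let $\mathcal N(k)=(N_n(k))_{n\geq0}$ be a solvable
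filtration of $F$ which has $k$-tests of all depths. Then there are
homomorphisms
$$\phi_\xi:\pi\to\tilde F,\qquad\xi\in\{0,1\}^{\mathbb N},$$
such that, for every $k\in\mathcal K$, the images of the classes
$[\phi_\xi]$ in $H_2(F_{\mathcal N(k)},k)$ form a linearly independent
family.
\end{Theorem}

\begin{proof}
Enumerate the patterns over the fields in $\mathcal K$ as
$\mathcal R_1,\mathcal R_2,\dots$, and let $\mathcal R_i$ have length
$l_i$ and field $k_i$. We construct integers $n_0<n_1<\cdots$ and
elements $\phi_\sigma\in\mathcal O$, indexed by the finite binary
words $\sigma$, such that the following holds for all $j\geq0$.
\begin{enumerate}
\item[(a)] If $\sigma$ has length $j$, then
$\phi_{\sigma0}\equiv\phi_{\sigma1}\equiv\phi_\sigma$ modulo
$F^{(n_j)}$.
\item[(b)] If $1\leq i\leq j$ and $\sigma_1,\dots,\sigma_{l_i}$ are
distinct words of length $j$, then the image of the sequence
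$\phi_{\sigma_1},\dots,\phi_{\sigma_{l_i}}$ in $F/N_{n_j}(k_i)$ does
not fit $\mathcal R_i$.
\end{enumerate}

Start with $n_0=0$ and $\phi_\varnothing=\phi^\circ$. Suppose that
level $j$ has been constructed. Provisionally set
$\phi_{\sigma0}=\phi_{\sigma1}=\phi_\sigma$ for all $\sigma$ of length
$j$, and $n=n_j+1$. Condition (b) on level $j+1$ consists of finitely
many requirements $(i;\sigma_1,\dots,\sigma_{l_i})$, which we treat
one after another. For each of them, apply Proposition \ref{p:avoid}
to $\mathcal N(k_i)$, $\mathcal R_i$, the current homomorphisms
$\phi_{\sigma_1},\dots,\phi_{\sigma_{l_i}}$ and the current $n$. Then
replace $\phi_{\sigma_1}$ by $\phi'_{\sigma_1}$ and $n$ by $n'$. The
words are distinct, so the other members of the sequence are not
affected, and the sequence no longer fits $\mathcal R_i$ in
$F/N_{n'}(k_i)$. All later changes are trivial modulo
$F^{(n')}\subseteq N_{n'}(k_i)$, so this remains true. It also remains
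true when $n'$ is increased. Let $n_{j+1}$ be the final value of $n$.
This completes level $j+1$.

For $\xi\in\{0,1\}^{\mathbb N}$ let $\xi|j$ be its initial segment of
length $j$. By (a), the reductions of $\phi_{\xi|j}$ modulo
$F^{(n_j)}$ are compatible, and they define
$\phi_\xi:\pi\to\tilde F$.

Suppose that the images of the classes $[\phi_\xi]$ are linearly
dependent in $H_2(F_{\mathcal N(k)},k)$. By Lemma \ref{l:pattern}(1),
there are an index $i$ with $k_i=k$ and distinct
$\xi_1,\dots,\xi_{l_i}$ such that the image of
$\phi_{\xi_1},\dots,\phi_{\xi_{l_i}}$ in $F_{\mathcal N(k)}$ fits
$\mathcal R_i$. Choose $j\geq i$ for which the words
$\xi_1|j,\dots,\xi_{l_i}|j$ are distinct. Projecting to
$F/N_{n_j}(k)$, we get a contradiction with (b).
\end{proof}

\begin{Remark}\label{r:fields}
Suppose that a family of classes in $H_2(H)$ is linearly independent
in $H_2(H,\Fp)$ for all primes $p$. Then it is linearly independent in
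$H_2(H,K)$ for every field $K$. Indeed, a non-trivial relation over
$\mathbb Q$ gives a non-trivial integral relation in $H_2(H)$, and the
latter stays non-trivial modulo a large prime. For an arbitrary $K$
with prime field $k$ we have $H_2(H,K)=H_2(H,k)\otimes_kK$.
\end{Remark}

\section{Second homology of completions}\label{s:applications}

It remains to construct tests. Given an epimorphism $G\epi Q$,
$g\mapsto\bar g$, and a $\Z[Q]$-module $V$, a \emph{derivation} is a
map $\delta:G\to V$ with $\delta(gg')=\delta(g)+\bar g\delta(g')$.
Equivalently, $g\mapsto(\delta(g),\bar g)$ is a homomorphism
$G\to V\rtimes Q$.

\subsection{Derivations to group rings}
We use the following fact \cite{KLM}: if $Q$ is a torsion free
solvable group and $k$ is a field, then $k[Q]$ is a left and right Ore
domain. Its division ring of fractions $D$ is therefore flat over
$k[Q]$.

\begin{Lemma}\label{l:derivation}
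Let $G$ have a presentation with $d$ generators and at most $d-2$
relators. Let $G\epi Q$ be an epimorphism with kernel $R$ onto a
torsion free solvable group, and let $k$ be a field. Then there are a
derivation $\delta:G\to k[Q]$ and an element $r\in R$ with
$\delta(r)\neq0$. If $Q^{(n)}\neq1$, then $r$ can be chosen in
$R\cap G^{(n+1)}$.
\end{Lemma}

\begin{proof}
The derivations $G\to D$ form a right vector space over $D$. A
derivation is given by its values on the $d$ generators, subject to
one linear equation for each relator. So the dimension of this space
is at least $2$. The derivations which vanish on $R$ are the
derivations of $Q$. They form the space
$$\Hom_{k[Q]}(I,D)=\Hom_D(D\otimes_{k[Q]}I,D),$$
where $I$ is the augmentation ideal of $k[Q]$. By flatness,
$D\otimes_{k[Q]}I$ embeds in $D$, so this space has dimension at most
$1$. Hence there are $\delta:G\to D$ and $r\in R$ with
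$\delta(r)\neq0$. Multiplying $\delta$ on the right by a common
denominator of its values on the generators, we make it take values
in $k[Q]$.

If $Q^{(n)}\neq1$, choose $y\in G^{(n)}$ with $\bar y\neq1$. Then
$[y,r]\in R\cap G^{(n)}$, so $[y,[y,r]]\in R\cap G^{(n+1)}$, and
$\delta([y,[y,r]])=(\bar y-1)^2\delta(r)\neq0$.
\end{proof}

\subsection{Free groups}
By a theorem of Gruenberg \cite{Gruenberg}, the free solvable groups
$F/F^{(n)}$ are residually finite $p$-groups for every prime $p$.

\begin{proof}[Proof of Theorem A]
A non-cyclic free group retracts onto a free group of rank $2$, and
the completions are functorial. So we may assume that $F$ has rank
$d=2$. Then $\pi$ has genus $3$.

Fix a prime $p$ and define a solvable filtration $\mathcal N(\Fp)$ by
$N_0=F$ and $N_{n+1}=[N_n,N_n]N_n^p$. Its limit is $\hat F_p$. We
construct an $\Fp$-test of any depth $n\geq1$ for it.

The group $Q_0=F/F^{(n)}$ is solvable and torsion free. By Lemma
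\ref{l:derivation}, there are a derivation $\delta:F\to\Fp[Q_0]$ and
$w\in F^{(n)}$ with $v:=\delta(w)\neq0$. Let $Q$ be the pro-$p$
completion of $Q_0$. It is solvable, and it contains $Q_0$ by
Gruenberg's theorem. Let $V=\Fp[[Q]]$ be the completed group algebra.
We have
$$\Fp[Q_0]\subseteq\Fp[Q]\subseteq V,$$
where $\Fp[Q]$ is the group algebra of the abstract group $Q$. The
derivation $\delta$ gives a homomorphism $\rho$ from $F$ to the
pro-$p$ group $V\rtimes Q$, so (T1) holds. Since $\Fp[Q]$ is a free
right module over the domain $\Fp[Q_0]$, the element $v$ has zero
annihilator in $\Fp[Q]$. The image of $x_2$ in $Q$ has infinite order.
So (T2) follows from Proposition \ref{p:modp}.

Theorem \ref{t:main}, applied to the set of all finite prime fields,
gives a family of classes $[\phi_\xi]\in H_2(\tilde F)$ satisfying
(2). This family is then linearly independent in $H_2(\tilde F,\Fp)$
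for all $p$, and (1) follows from Remark \ref{r:fields}.
\end{proof}

\subsection{Finitely presented groups}
In this subsection $G$ is finitely presented, $F\epi G$ is the
epimorphism given by a presentation on generators $x_1,\dots,x_d$,
and $N_n$ is the preimage of $G^{(n)}$ in $F$. Then
$\mathcal N=(N_n)$ is a solvable filtration and
$F_{\mathcal N}=\tilde G$. Condition (T1) holds for every homomorphism
from $F$ to a discrete solvable group $V\rtimes Q$ which factors
through $G$. Every element of $G^{(n)}$ lifts to $F^{(n)}$. Finally,
$|\tilde G|\leq2^{\aleph_0}$, so the bar complex shows that
$\dim_KH_2(\tilde G,K)\leq2^{\aleph_0}$. Thus only the lower bounds
have to be proved.

\begin{proof}[Proof of Theorem B]
There is an epimorphism $G\epi Q_0=\Z$. We number the generators so
that $x_d$ has non-zero image. We construct a tower of torsion free
solvable quotients
$$G\epi\cdots\epi Q_2\epi Q_1\epi Q_0,\qquad Q_n^{(n)}\neq1.$$
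Given $Q_n$, apply Lemma \ref{l:derivation} with $k=\mathbb Q$ and let
$Q_{n+1}$ be the image of $G$ in $\mathbb Q[Q_n]\rtimes Q_n$. This
group is torsion free and solvable, and it maps onto $Q_n$. The
element $r\in G^{(n+1)}$ given by the lemma has non-trivial image in
it, so $Q_{n+1}^{(n+1)}\neq1$.

Now apply Lemma \ref{l:derivation} to $Q_n$ with $k=\Fp$. We get a
homomorphism $G\to\Fp[Q_n]\rtimes Q_n$ which takes an element of
$G^{(n+1)}$ to a non-zero $v\in\Fp[Q_n]$. The annihilator of $v$ is
zero, because $\Fp[Q_n]$ is a domain. The image of $x_d$ in $Q_n$ has
infinite order. By Proposition \ref{p:modp}, we have obtained an
$\Fp$-test of depth $n$ for $\mathcal N$. This works for all $n$ and
$p$, so Theorem \ref{t:main} and Remark \ref{r:fields} complete the
proof.
\end{proof}

For Theorem C we need two facts about $L^2$-Betti numbers. Let
$\Gamma$ be a group on $d$ generators and $Q$ a quotient of $\Gamma$.
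The derivations $\Gamma\to\ell^2(Q)$ form a closed subspace of
$\ell^2(Q)^d$. Its quotient by the closure of the inner derivations
is the reduced cohomology $\bar H^1(\Gamma,\ell^2(Q))$. For
$\Gamma=G$, its von Neumann dimension over $Q$ is the first
$L^2$-Betti number $b^{(2)}_1(G;Q)$ of the corresponding covering of
the presentation complex.

\begin{enumerate}
\item[(i)] If $R_n$ is a descending sequence of normal subgroups of the
finitely presented group $G$ with trivial intersection and amenable
quotients, then $b_1^{(2)}(G;G/R_n)$ converges to $b_1^{(2)}(G)$. This
is Clair's extension \cite{Clair} of L\"uck's approximation theorem.
\item[(ii)] If $Q$ is finitely generated and amenable, then
$\bar H^1(Q,\ell^2(Q))=0$. This is due to Cheeger and Gromov
\cite{CG}; see also \cite{BV}.
\end{enumerate}

\begin{proof}[Proof of Theorem C]
By (i), for all large $n$ the group $Q=G/G^{(n)}$ satisfies
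$\bar H^1(G,\ell^2(Q))\neq0$. If every derivation $G\to\ell^2(Q)$
vanished on $G^{(n)}$, this space would coincide with
$\bar H^1(Q,\ell^2(Q))$, contrary to (ii). Passing to the real or
imaginary part, we find a derivation $G\to\ell^2_{\mathbb R}(Q)$ which
is non-zero on some element of $G^{(n)}$. By Proposition \ref{p:l2},
the corresponding homomorphism to the discrete solvable group
$\ell^2_{\mathbb R}(Q)\rtimes Q$ gives a $\mathbb Q$-test of depth $n$,
and hence of every smaller depth. It remains to apply Theorem
\ref{t:main} with $\mathcal K=\{\mathbb Q\}$.
\end{proof}

\section{Concluding remarks}

Ionin, Ivanov, Kuzminskiy and Mikhailov prove in the preprint
\cite[Theorem A]{IIKM} that, for a non-cyclic free group $F$, the
discrete group $\hat F$ has cohomological dimension $2$ and $H_2(B)$
is free abelian for every subgroup $B\leq\hat F$. The following
corollary is the only statement of this paper which depends on their
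result.

\begin{Corollary}
Let $F$ be a countable non-cyclic free group. Then $H_2(\tilde F)$ is
a free abelian group of rank $2^{\aleph_0}$, the cohomological
dimension of $\tilde F$ is $2$, and $H_n(\tilde F)=0$ for $n\geq3$.
\end{Corollary}

\begin{proof}
A non-trivial element of $\tilde F$ is non-trivial in some
$F/F^{(n)}$. By Gruenberg's theorem it survives in a nilpotent
quotient of this group. So $\tilde F\to\hat F$ is injective. By
\cite{IIKM}, the group $H_2(\tilde F)$ is free abelian and the
cohomological dimension of $\tilde F$ is at most $2$. The rank of
$H_2(\tilde F)$ is at least $2^{\aleph_0}$ by Theorem A, and at most
$|\tilde F|=2^{\aleph_0}$.
\end{proof}

\begin{Remark}
Modulo each $F^{(n)}$, a homomorphism $\phi_\xi$ from Theorem
\ref{t:main} agrees with a homomorphism $\pi\to F$. Hence all classes
constructed in the proofs of Theorems A, B and C lie in the kernel of
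the comparison map
$$H_2(\tilde G)\longrightarrow\varprojlim_nH_2(G/G^{(n)}).$$
\end{Remark}

We end with two questions which our method leaves open. Is the map
$H_1(F)\to H_1(\tilde F)$ an isomorphism for a free group of finite
rank? Is $H_2(\tilde G)$ uncountable for every finitely generated
group $G$ such that $G^{(n)}\neq G^{(n+1)}$ for all $n$?

\end{document}
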